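\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MW}{\mathcal{M}^{\mathcal{W}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Centered differentiation in the infinite torus]{On centered differentiation of integrals in the infinite-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Lebesgue's differentiation theorem fails in the infinite torus $\TT^\omega$ for every shrinking sequence of intervals with comparable consecutive measures, even when only one translate of each interval is attached to each point. The comparability assumption is optimal. The centered Rubio de Francia basis differentiates $L(\log L)^\alpha$ if and only if $\alpha\ge1$. For dyadic cubes in $\RR^d$ we lower the weak type $(1,1)$ bound from $O(\log d)$ to $O(\log\log d)$ and prove a dimension-free $L\log\log L$ inequality.
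\end{abstract}

\maketitle

\section{Introduction}

The infinite torus $\TT^\omega$ is a natural place to test which parts of real analysis are independent of the dimension, beginning with Lebesgue's differentiation theorem. Answering a question of Zygmund, Jessen \cite{J} showed that the family of all intervals of $\TT^\omega$ does not differentiate even bounded functions. Later, Rubio de Francia \cite{RDF} studied decreasing sequences of fundamental domains $V_n$ in locally compact groups with $m(V_n)/m(V_{n+1})$ bounded. This assumption yields a Calder\'on--Zygmund decomposition. His differentiation theorem needs a doubling condition as well, and that condition fails for the sequence of intervals which he proposed for $\TT^\omega$.

Fern\'andez and Roncal \cite{FR} asked what survives without doubling. Kosz \cite{K} proved that the basis of all translates of the sets $V_n$ does not differentiate $L^\infty(\TT^\omega)$, and that neither does any other translation-invariant non-centered basis of intervals. See \cite{KMPRR, KRR, FKR} for later developments. These counterexamples exploit the freedom to choose the worst translate among those containing a given point. They leave open the basic form of Lebesgue's theorem, in which the point $g$ is approached only by the sets $g+V_n$. Averages of this kind on groups go back to Edwards and Hewitt \cite{EH}.

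We solve the centered problem for all sequences of intervals that satisfy Rubio de Francia's assumption on the ratios. The next result follows from Theorem~\ref{thm:reg} and Proposition~\ref{prop:sparse}.

\begin{theorem}\label{thm:A}
Let $W_1\supset W_2\supset\cdots$ be intervals in $\TT^\omega$ shrinking to ${\bf 0}$ and such that $\sup_n m(W_n)/m(W_{n+1})<\infty$. Then there is a non-negative $f\in L^1(\TT^\omega)$ with
$$
\limsup_{n\to\infty}\frac1{m(W_n)}\int_{g+W_n}f\,dm=\infty\qquad\text{for a.e. } g\in\TT^\omega .
$$
This becomes false if the ratios are allowed to tend to infinity, however slowly.
\end{theorem}

The closest earlier result is Aldaz's theorem \cite{A} that the weak type $(1,1)$ constants of centered cubes in $\RR^d$ are unbounded. It was quantified in \cite{Au, IS} and has recently been used to disprove differentiation theorems in infinite dimensions \cite{Ren} (see also \cite{Inf}). Aldaz's argument concerns dilates of one box and relies on many sides changing slowly at the same time. We add a second construction, for sides which change one after another, and we show by Ramsey's theorem that one of the two situations always occurs. In particular, Aldaz's phenomenon holds for every monotone family of boxes without gaps in volume. The second construction is also close to optimal, see Theorem~\ref{thm:dyad}.

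\begin{theorem}\label{thm:B}
Let $\alpha\ge0$. The centered Rubio de Francia basis differentiates $L(\log L)^\alpha(\TT^\omega)$ if and only if $\alpha\ge1$.
\end{theorem}

Finally, we consider dyadic cubes, where all the sides change at once and by a large factor, so that neither construction applies. Their maximal operator has dimension-free $L^p$ bounds for $p>1$ by Bourgain \cite{B} and Carbery \cite{C}. To our knowledge, the best weak type $(1,1)$ bound so far has been the $O(\log d)$ of Men\'arguez and Soria \cite{MS}. Naor and Tao \cite{NT} extended it to Ahlfors--David regular spaces and showed that it is sharp in that generality. For cubes we improve it exponentially.

\begin{theorem}\label{thm:C}
Let $d\ge3$ and let $M_df(x)$ be the supremum of the averages of $|f|$ over the cubes $x+[-2^n,2^n]^d$, $n\in\ZZ$. There is an absolute constant $C$ such that for all $\lambda>0$
\begin{align}
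|\{M_df>\lambda\}|&\le C\log\log d\,\int\frac{|f|}{\lambda},\label{eq:C1}\\
|\{M_df>\lambda\}|&\le C\int\frac{|f|}{\lambda}\log\log\Big(e^e+\frac{|f|}{\lambda}\Big).\label{eq:C2}
\end{align}
Inequality \eqref{eq:C2} also holds in $\TT^\omega$ for the cubes of the centered Rubio de Francia basis. Hence these cubes differentiate $L\log\log L(\TT^\omega)$.
\end{theorem}

\section{Preliminaries}

Let $\TT=\RR/\ZZ$, and let $m$ be the normalized Haar measure on $\TT^\omega$. When other groups are involved, Haar measure is denoted by $|\cdot|$. An {\it interval} in $\TT^\omega$ is a product of arcs, called its {\it sides}, all but finitely many of which are equal to $\TT$. For a set $W$ of finite positive measure we write $A_Wf(g)$ for the average of $f$ over $g+W$. For a measure $\nu$ we put $A_W\nu(g)=\nu(g+W)/|W|$. The letters $c$ and $C$ denote positive absolute constants.

A {\it chain} $\WW=(W_n)_{n\in\NN}$ is a decreasing sequence of intervals of positive measure whose closures contain ${\bf 0}$ and whose diameters tend to $0$. Thus, if $\ell_{n,i}$ is the length of the $i$th side of $W_n$, then $\ell_{n,i}\to0$ as $n\to\infty$ for every $i$. We say that $\WW$ {\it differentiates} a class of functions if $A_{W_n}f\to f$ a.e.\ for each $f$ in that class. We put
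$$
\MW f=\sup_{n}A_{W_n}|f|,
$$
and we denote by $\|\MW\|\in(0,\infty]$ the weak type $(1,1)$ constant of this operator. A chain is
\begin{itemize}
\item {\it regular} if $m(W_n)\le\Gamma\, m(W_{n+1})$ for some $\Gamma$ and all $n$,
\item {\it dyadic} if all the sides are symmetric about $0$ and all $\ell_{n,i}$ are powers of $\frac12$.
\end{itemize}
A regular chain is not required to consist of symmetric sets.

The next fact is a case of the principle of Stein \cite{St} and Sawyer \cite{Sa}.

\begin{fact}\label{fact:stein}
If $\|\MW\|=\infty$, then $\limsup_nA_{W_n}f=\infty$ a.e.\ for some non-negative $f\in L^1(\TT^\omega)$.
\end{fact}

\noindent Indeed, choose $f_j\ge0$ so that $E_j=\{\MW f_j>2^j\}$ satisfies $m(E_j)\ge2^j\|f_j\|_1>0$. For each $j$ take $\lceil1/m(E_j)\rceil$ independent random translates of the pair $(f_j,E_j)$. The sum $f$ of all the translated functions has norm at most $2$. By the second Borel--Cantelli lemma and Fubini's theorem, for some choice of the translations a.e.\ point lies in infinitely many of the translated sets. Then $\MW f=\infty$ a.e., while each $A_{W_n}f$ is bounded.
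\medskip

Let us recall the intervals $V_n$ of Rubio de Francia (see \cite{FR}). The sets
$$
U_n=V_{n^2}=(0,2^{-n})^n\times\TT\times\TT\times\cdots
$$
are called {\it cubes}. One passes from $U_n$ to $U_{n+1}$ by halving the $(n+1)$th side $n$ times and then halving each of the first $n+1$ sides in turn. So $(V_n)$ is a regular chain with $\Gamma=2$. Translating each $V_n$ so that it is symmetric about ${\bf 0}$ gives a regular dyadic chain, the {\it centered Rubio de Francia basis}. We address three questions.
\begin{enumerate}[label=(Q\arabic*)]
\item Does any regular chain differentiate $L^1(\TT^\omega)$?
\item Which classes does the centered Rubio de Francia basis differentiate?
\item What changes if only the cubes are kept?
\end{enumerate}
They are treated in Sections 3, 4 and 5, respectively.

\section{On regular chains}

By Fact~\ref{fact:stein}, the following result gives a negative answer to (Q1).

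\begin{theorem}\label{thm:reg}
If $\WW$ is a regular chain, then $\|\MW\|=\infty$.
\end{theorem}

We need four lemmas. The first two deal with sides which change one after another. In a single coordinate we split a unit mass into two parts. A short average of the first part and a long average of the second are, up to a small error, indicators of complementary sets. However, a long average of the first part leaks into the second set. This gain will be collected at every level of a binary tree of coordinates.

\begin{lemma}\label{lem:one}
Let $\theta\in[\frac12,1)$, $\eta\in(0,\frac1{24}]$, and $\gamma=\eta/10$. Let $J\subset\TT$ be an arc of length $b\le\gamma$, and let $\JJ$ be a non-empty family of arcs such that either
\begin{enumerate}[label=\rm(\alph*)]
\item $\JJ$ consists of one arc, of length $a\le\theta b$, or
\item each arc in $\JJ$ has length at most $\gamma b$ and has $0$ in its closure.
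\end{enumerate}
Then there are functions $\varphi_0,\varphi_1\colon\TT\to[0,6/\eta]$ and disjoint sets $E_0,E_1\subset\TT$ with the following properties:
\begin{enumerate}[label=\rm(\roman*)]
\item $\int\varphi_0\ge\frac16$, \ $\int\varphi_0+\int\varphi_1\le1$, \ and $|E_0|+|E_1|\ge1-\eta$;
\item $A_{J'}\varphi_0\ge\chi_{E_0}$ for all $J'\in\JJ$, \ and $A_J\varphi_1\ge\chi_{E_1}$;
\item $A_J\varphi_0\le\theta$ and $A_J\varphi_1\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=a\max\{1,\lfloor b/(2a)\rfloor\}$ in case (a) and $w=b/2$ in case (b). Then $b/4\le w\le\theta b$. Lay down on $\TT$ as many adjacent pairs of arcs as will fit, each pair being an arc of length $w$ followed by an arc of length $b$. Let $F_0$ be the union of the former arcs and $F_1$ the union of the latter.

We have $A_J(b\delta_y)=\chi_{y-J}$. So there is a sum $\nu_1$ of atoms of mass $b$, one for each arc of $F_1$, with $A_J\nu_1=\chi_{F_1}$ a.e. In case (a) we cut $F_0$ into arcs of length $a$ and obtain in the same way a sum $\nu_0$ of atoms of mass $a$ with $A_{J'}\nu_0=\chi_{F_0}$ a.e. In case (b) we take $\nu_0=\chi_{F_0}\,dx$. In both cases $\nu_0$ consists of pieces of mass $w$ separated by gaps of length at least $b$. Hence $A_J\nu_0\le w/b\le\theta$ a.e.

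Let $\varphi_i$ be the convolution of $\nu_i$ with the uniform probability density on $(-\gamma b,\gamma b)$. Let $E_i$ be the set of points at distance greater than $2\gamma b$ from $\TT\setminus F_i$. Then (ii) and (iii) hold. Every arc of length $s$ has $\nu_i$-measure at most $s+b$, so $\varphi_i\le1+1/(2\gamma)\le6/\eta$. Finally, $\int\varphi_i=|F_i|$, and
$$
|F_0|\ge(1-2b)\frac{w}{w+b}\ge\frac16,\qquad |E_0|+|E_1|\ge1-2b-8\gamma\ge1-\eta.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:tree}
Let $\theta\in[\frac12,1)$, $k\in\NN$, $\kappa=(1-\theta)/12$, $\eta=\kappa/k$, and $N=2^k-1$. For $j=1,\dots,N$ let $J_j$ and $\JJ_j$ be as in Lemma~\ref{lem:one}. For $t=0,\dots,N$ let $R_t\subset\TT^N$ be a box whose $j$th side equals $J_j$ if $j\le t$ and belongs to $\JJ_j$ if $j>t$. Then there is a function $f$ on $\TT^N$ such that
$$
0\le f\le(12k/\kappa)^k,\qquad\int f\le1,\qquad\Big|\Big\{\max_tA_{R_t}f\ge\frac{\kappa k}4\Big\}\Big|\ge\frac{\kappa^3}8 .
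$$
\end{lemma}

\begin{proof}
A {\it block of height $h$} is a set $I=\{p+1,\dots,p+2^h-1\}\subset\{1,\dots,N\}$. With it we associate the {\it times} $t=p,\dots,p+2^h-1$ and three functions $f_I,Z_I,Y_I$ of the variables $x_j$, $j\in I$.

For $h=0$ we put $f_I=Z_I=1$ and $Y_I=0$. For $h\ge1$ the middle index $r=p+2^{h-1}$ separates two blocks of height $h-1$, namely $I^-$ on the left and $I^+$ on the right. Their times are those times of $I$ which satisfy $t<r$ and $t\ge r$, respectively. Apply Lemma~\ref{lem:one} to $J_r$ and $\JJ_r$, put $\psi_i=A_{J_r}\varphi_i$, and define
\begin{align*}
f_I&=\varphi_0(x_r)f_{I^-}+\varphi_1(x_r)f_{I^+},\\
Z_I&=\psi_0(x_r)Z_{I^-}+\psi_1(x_r)Z_{I^+},\\
Y_I&=\chi_{E_0}(x_r)Y_{I^-}+\chi_{E_1}(x_r)\big(Y_{I^+}+\psi_0(x_r)Z_{I^-}\big).
\end{align*}
By induction, $f_I\le(12/\eta)^h$ and $(1-\eta)^h\le\int Z_I=\int f_I\le1$. Here we use that $|E_i|\le\int\varphi_i$ by (ii). Moreover, $A_{R_t}f_I=Z_I$ whenever $t\ge p+2^h-1$.

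We claim that
\begin{equation}\label{eq:Y}
\max\{A_{R_t}f_I : t\text{ is a time of }I\}\ge Y_I .
\end{equation}
If $x_r\in E_0$ and $t<r$, then (ii) gives $A_{R_t}f_I\ge A_{R_t}f_{I^-}$. If $x_r\in E_1$ and $t\ge r$, then (ii) gives $A_{R_t}f_I\ge\psi_0(x_r)Z_{I^-}+A_{R_t}f_{I^+}$. So \eqref{eq:Y} follows by induction.

It remains to estimate the moments of $Y_I$. Note that $x_r$, the variables in $I^-$, and the variables in $I^+$ are independent. By (i) and (iii),
$$
2\int\psi_0\psi_1\le\int\psi_0^2+\int\psi_1^2\le\theta\int\varphi_0+\int\varphi_1\le1-2\kappa .
$$
Therefore $\|Z_I\|_2^2\le(1-2\kappa)\max_\pm\|Z_{I^\pm}\|_2^2+1$, and by induction $\|Z_I\|_2^2\le1/(2\kappa)$. Since $E_0$ and $E_1$ are disjoint, we get
$$
\|Y_I\|_2\le\max_\pm\|Y_{I^\pm}\|_2+(2\kappa)^{-1/2},\qquad\text{so}\qquad\|Y_I\|_2\le h(2\kappa)^{-1/2}.
$$
On the other hand, the leak satisfies
$$
\int_{E_1}\psi_0\ge\int\varphi_0-\theta|E_0|-\eta\ge(1-\theta)\int\varphi_0-\eta\ge\kappa .
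$$
Hence $\int Y_I\ge(1-\eta)\min_\pm\int Y_{I^\pm}+\kappa(1-\eta)^{h-1}$, and so $\int Y_I\ge h\kappa(1-\eta)^{h-1}$.

For $I=\{1,\dots,N\}$ we have thus shown that $\int Y_I\ge\kappa k/2$ and $\int Y_I^2\le k^2/(2\kappa)$. The Paley--Zygmund inequality gives $|\{Y_I\ge\kappa k/4\}|\ge\kappa^3/8$. By \eqref{eq:Y} we may take $f=f_I$.
\end{proof}

The next lemma deals with many sides which change slowly. Testing on lattice measures is the idea of Aldaz \cite{A}. Since the boxes are not dilates of each other, we use lattices of two kinds, chosen at random.

\begin{lemma}\label{lem:slow}
For all $\Gamma,K\ge1$ there are $T>0$ and $\delta\in(0,\frac12]$ with the following property. Let $\WW$ be regular with constant $\Gamma$. Suppose that for some $n_0<n_1$ and some finite $I\subset\NN$ we have
\begin{equation}\label{eq:slow}
\sum_{i\in I}\ell_{n_0,i}\le\delta,\qquad\max_{i\in I}\log\frac{\ell_{n_0,i}}{\ell_{n_1,i}}\le\delta,\qquad\sum_{i\in I}\log\frac{\ell_{n_0,i}}{\ell_{n_1,i}}\ge T .
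\end{equation}
Then $\|\MW\|\ge K$.
\end{lemma}

\begin{proof}
Take $T=N\log2$, where $N\in\NN$ is fixed for now, and let $\delta\to0$. All limits below are uniform over the configurations satisfying \eqref{eq:slow}.

Project the intervals $W_{n_1}\subset\dots\subset W_{n_0}$ onto $\TT^I$ and join them by a continuous increasing path of boxes. On this path choose $R_0\subset\dots\subset R_N$ with $|R_j|=2^j|R_0|$. Each $R_j$ lies between two consecutive projections. Hence $A_{R_j}f\le\Gamma\MW f$ for every $f\ge0$ depending only on the coordinates in $I$.

Let $r_{j,i}$ be the length of the $i$th side of $R_j$. Among the reciprocals of integers, let $\alpha_i$ be the largest one with $\alpha_i\le r_{0,i}$, and let $\beta_i$ be the smallest one with $\beta_i\ge r_{N,i}$. By \eqref{eq:slow},
\begin{equation}\label{eq:ab}
\sum_i\Big(\log\frac{r_{0,i}}{\alpha_i}+\log\frac{\beta_i}{r_{N,i}}\Big)=O(\delta),\qquad\max_i\log\frac{\beta_i}{\alpha_i}=O(\delta).
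\end{equation}
Put $p=1/(2\log2)<1$. Independently for each $i\in I$, declare $i$ to be of the first kind with probability $p$ and of the second kind otherwise. Let $\nu_i$ be the uniform probability measure on $\alpha_i\ZZ/\ZZ$ in the first case and on $\beta_i\ZZ/\ZZ$ in the second. Let $\nu=\bigotimes_i\nu_i$, and choose $x\in\TT^I$ uniformly and independently of the kinds.

For small $\delta$, the $i$th side of $x+R_j$ almost surely contains one or two atoms of $\nu_i$ if $i$ is of the first kind, and at most one atom otherwise. Let $X_j$ be the number of sides with two atoms, and $Y_j$ the number of sides with none. Then $Y_j$ is non-increasing in $j$, and
\begin{equation}\label{eq:uj}
A_{R_j}\nu(x)=\Pi\cdot2^{X_j}\chi_{\{Y_j=0\}}\prod_{i\in I}\frac{\alpha_i}{r_{j,i}},
\end{equation}
where $\Pi$ is the product of the ratios $\beta_i/\alpha_i$ over all $i$ of the second kind. By \eqref{eq:ab}, the last product in \eqref{eq:uj} tends to $2^{-j}$. Also, $\log\Pi$ has variance $O(N\delta)$, and $\Pi\to2^{(1-p)N}$ in probability.

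Fix $1\le j\le N$. The coordinate $i$ contributes to at most one of $X_j$, $Y_j$, and $Y_{j-1}-Y_j$, with the respective probabilities
$$
p\Big(\frac{r_{j,i}}{\alpha_i}-1\Big),\qquad(1-p)\Big(1-\frac{r_{j,i}}{\beta_i}\Big),\qquad(1-p)\frac{r_{j,i}-r_{j-1,i}}{\beta_i}.
$$
These are $O(\delta)$. By \eqref{eq:ab}, their sums over $i$ tend to $j/2$, $(1-p)(N-j)\log2$, and $(1-p)\log2$. So the three variables converge jointly in law to independent Poisson variables with these means.

The events $G_j=\{X_j=j,\ Y_j=0,\ Y_{j-1}>0\}$, $1\le j\le N$, are disjoint. Since $2^p=e^{1/2}$, we have
$$
\PP(G_j)\to\frac{e^{-j/2}(j/2)^j}{j!}\,2^{-(1-p)(N-j)}(1-2^{p-1})
=(1-2^{p-1})\,2^{-(1-p)N}\,\frac{e^{-j}j^j}{j!}.
$$
By Stirling's formula, $e^{-j}j^j/j!\ge c/\sqrt j$. Put $\lambda=2^{(1-p)N-1}$. By \eqref{eq:uj}, we have $A_{R_j}\nu(x)>\lambda$ on $G_j$, outside an event of probability $o(1)$. So, for small $\delta$ and some choice of the kinds,
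$$
\lambda\,\Big|\Big\{\max_jA_{R_j}\nu>\lambda\Big\}\Big|\ge c\sqrt N .
$$
The functions $A_{R_j}\nu$ are locally constant outside a closed null set. Mollifying $\nu$, we thus obtain $\Gamma\|\MW\|\ge c\sqrt N$. It suffices to have chosen $N$ large.
\end{proof}

We now show that one of the two constructions can always be carried out.

\begin{lemma}\label{lem:ramsey}
Let $\WW$ be regular, $T>0$, $\delta\in(0,\frac12]$, and $k,D\in\NN$. Put $\kappa=(1-e^{-\delta/2})/12$. Then either \eqref{eq:slow} holds for some $n_0$, $n_1$, $I$, or there is a function $f$ of finitely many coordinates, all with indices greater than $D$, such that
\begin{equation}\label{eq:fast}
0\le f\le(12k/\kappa)^k,\qquad\int f\,dm\le1,\qquad m\Big(\Big\{\MW f\ge\frac{\kappa k}{12}\Big\}\Big)\ge\frac{\kappa^3}8 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=e^{-\delta/2}$, $N=2^k-1$, $\gamma=\kappa/(10k)$, and $\epsilon=\min\{\delta/4,1/N\}$. Choose $L\in\NN$ with $e^{-(L-1)\epsilon}\le\gamma$; in particular, $L\epsilon>\delta$. We work with the coordinates $D<i\le D+d$, where $d$ is large in terms of $T,\delta,k,\Gamma$. Choose $n_0$ so that the sum of $\ell_{n_0,i}$ over these coordinates is at most $\min\{\delta,\gamma\}$. Put
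$$
s_i(n)=\log(\ell_{n_0,i}/\ell_{n,i}),\qquad\tau_i=\min\{n>n_0:s_i(n)\ge\epsilon\}.
$$
Order the coordinates by a linear order $\prec$ along which $\tau_i$ is non-decreasing. Give each pair $i\prec j$ the color
$$
\min\{L,\lfloor s_i(\tau_j)/\epsilon\rfloor\}\in\{1,\dots,L\}.
$$
By Ramsey's theorem, there is a set $H$ of coordinates in which all pairs have the same color $l$. We can make $H$ as large as we wish by increasing $d$.

Suppose first that $(l+1)\epsilon\le\delta$, and let $j$ be the last element of $H$. Then $\epsilon\le s_i(\tau_j)\le\delta$ for all $i\in I=H\setminus\{j\}$. So \eqref{eq:slow} holds with $n_1=\tau_j$, provided that $H$ is large enough.

Suppose now that $(l+1)\epsilon>\delta$, so that $(l-1)\epsilon>\delta/2$. If $i\prec j$ belong to $H$ and $\tau_i=\tau_j$, then $s_i$ increases by more than $\delta/2$ between the times $\tau_i-1$ and $\tau_i$. The sum of all increments in one step is at most $\log\Gamma$. Hence at most $1+2\delta^{-1}\log\Gamma$ elements of $H$ share a value of $\tau$. For large $H$ we can therefore find elements $p_0,q_1,p_1,\dots,q_N,p_N$ of $H$ with
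$$
\tau_{p_0}>\tau_{q_1}>\tau_{p_1}>\dots>\tau_{q_N}>\tau_{p_N}.
$$
For $t=0,\dots,N$ let $\widetilde R_t$ be the projection of $W_{\tau_{p_t}}$ onto the coordinates $q_1,\dots,q_N$. These boxes increase with $t$. Moreover,
\begin{itemize}
\item if $j\le t$, then $s_{q_j}(\tau_{p_t})<\epsilon$;
\item if $j>t$, then $s_{q_j}(\tau_{p_t})\ge l\epsilon$, and also $s_{q_j}(\tau_{p_t})<(l+1)\epsilon$ unless $l=L$.
\end{itemize}
Let $J_j$ be the $j$th side of $\widetilde R_j$. For $t<j$, the $j$th side of $\widetilde R_t$ has length at most $e^{-(l-1)\epsilon}|J_j|$. If $l<L$, let $\JJ_j$ consist of the $j$th side of $\widetilde R_0$; then case (a) of Lemma~\ref{lem:one} holds. If $l=L$, let $\JJ_j$ consist of the $j$th sides of all $\widetilde R_t$ with $t<j$; then case (b) holds.

In both cases, shortening each side of $\widetilde R_t$ by a factor of at most $e^\epsilon$ gives a box $R_t\subset\widetilde R_t$ as in Lemma~\ref{lem:tree}. Since $|\widetilde R_t|\le e^{N\epsilon}|R_t|\le3|R_t|$, the function from that lemma satisfies \eqref{eq:fast}.
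\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Given $K\ge1$, take $T$ and $\delta$ from Lemma~\ref{lem:slow}. Choose $k$ with $\kappa^4k/96\ge K$ and apply Lemma~\ref{lem:ramsey}. Each of its alternatives gives $\|\MW\|\ge K$.
\end{proof}

The number $d$ of coordinates used in this proof depends only on $\Gamma$ and $K$. Extending the examples periodically and cutting them off on large cubes, we obtain a Euclidean statement. {\it If $d\ge d(\Gamma,K)$, then every decreasing sequence of boxes in $\RR^d$ which shrinks to the origin, with consecutive volume ratios at most $\Gamma$, has weak type $(1,1)$ constant at least $K$.} For cubes with sides $(1+1/d)^{-n}$ this is Aldaz's theorem.

\section{On the centered Rubio de Francia basis}

We turn to (Q2). The following result contains Theorem~\ref{thm:B} and shows that the exact order in which the sides are halved does not matter.

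\begin{theorem}\label{thm:dyad}
Let $\WW$ be a dyadic chain.
\begin{enumerate}[label=\rm(\roman*)]
\item $\WW$ differentiates $L\log L(\TT^\omega)$.
\item Assume that $\WW$ is also regular. Let $\phi\colon[0,\infty)\to[0,\infty)$ be non-decreasing, with $\phi(t)=o(\log t/\log\log t)$ as $t\to\infty$. Then there is a non-negative $f\in L^1(\TT^\omega)$ with $\int f\phi(f)\,dm<\infty$ and $\limsup_nA_{W_n}f=\infty$ a.e.
\end{enumerate}
\end{theorem}

Part (i) comes from a discrete inequality, which is also the main tool of Section 5. Let $G$ be $\RR^d$ or $\TT^\omega$. For $h\in G$ put
$$
B_hf(x)=\frac{f(x+h)+f(x-h)}2,\qquad\Delta_hf(x)=\frac{f(x+h)-f(x-h)}2 .
$$
These operators commute, $B_h$ is symmetric, $\Delta_h$ is antisymmetric, and
\begin{equation}\label{eq:id}
B_{2h}-{\rm Id}=2\Delta_h^2,\qquad\Delta_{2h}=2\Delta_hB_h,\qquad B_h(f^2)-(B_hf)^2=(\Delta_hf)^2 .
\end{equation}
We say that $h_1,\dots,h_N\in G$ is {\it doubling after $N_0$} if there is an injective map $\pi$ such that $\pi(n)<n$ and $h_n=2h_{\pi(n)}$ for all $N_0<n\le N$.

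The reason for this notion is as follows. Suppose that a symmetric box has its $i$th side of length $\ell$ (with $\ell\le\frac12$ in the case of the torus). Doubling this side composes the corresponding averaging operator with $B_h$, where $h=\frac\ell2e_i$ and $e_i$ is the $i$th coordinate vector. Doubling it again uses $B_{2h}$.

\begin{lemma}\label{lem:ent}
Let $h_1,\dots,h_N$ be doubling after $N_0$, and put $P_n=B_{h_1}\cdots B_{h_n}$. If $f\ge0$, $|S|<\infty$, and $\epsilon>0$, then
\begin{equation}\label{eq:ent}
\int_S\max_{N_0\le n\le N}P_nf\le2\epsilon|S|+40\int f\log(e+f/\epsilon).
\end{equation}
Moreover, if $S$ is the union of disjoint sets $S_{N_0},\dots,S_N$, then
\begin{equation}\label{eq:exp}
\Big|\Big\{\sum_nP_n\chi_{S_n}>t\Big\}\Big|\le2e^{-t/42}|S|,\qquad t\ge84 .
\end{equation}
\end{lemma}

\begin{proof}
The proof is of Bellman function type. We distribute the factors of $P_n$ at random between $f$ and the test function.

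We may assume that $f$ is bounded and compactly supported. Split $S$ into disjoint sets $S_n$ on which the maximum is attained at $n$. The set $S_{N_0}$ contributes at most $\int f$. Put $F=f+\epsilon$ and $g_n=\sum_{j>n}\chi_{S_j}$.

Color each of the indices $1,\dots,N$ red or blue, independently and with equal probabilities. Let $D_n$ and $C_n$ be the products of the operators $B_{h_j}$, $j\le n$, over red and blue $j$, respectively. Thus $P_n=C_nD_n$. With $\Psi(t)=t+t^2$, define
$$
\Lambda_n=\EE\int D_nF\cdot\Psi(C_ng_n).
$$
Then $\Lambda_N=0$. Since $\Psi(t)\le2t$ on $[0,1]$, we also have $\Lambda_{N_0}\le2\int f+2\epsilon|S|$.

Fix $n>N_0$. Write $j=\pi(n)$ and $h=h_j$, so that $h_n=2h$. Put $u=D_{n-1}F$ and $v=C_{n-1}g_{n-1}$. Since $\Psi'\ge1$ on $[0,1]$, we have
$$
\int_{S_n}P_nF+\Lambda_n\le\EE\int D_nF\cdot\Psi(C_ng_{n-1}).
$$
Averaging over the color of $n$ and using the last identity in \eqref{eq:id}, we obtain
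\begin{equation}\label{eq:step}
\int_{S_n}P_nF+\Lambda_n-\Lambda_{n-1}\le\EE\Big[\int u\,(B_{2h}-{\rm Id})\Psi(v)-\frac12\int u\,(\Delta_{2h}v)^2\Big].
\end{equation}
Let $u_0$ and $v_0$ be defined as $u$ and $v$, but with the factor $B_{h_j}$ omitted. They do not depend on the color of $j$. If $j$ is red, then $(u,v)=(B_hu_0,v_0)$, and by \eqref{eq:id} the first integral on the right of \eqref{eq:step} equals $-\int\Delta_hu_0\cdot\Delta_{2h}\Psi(v_0)$. If $j$ is blue, then $(u,v)=(u_0,B_hv_0)$, and this integral equals $-2\int\Delta_hu_0\cdot\Delta_h\Psi(B_hv_0)$. The function $\Psi$ is $3$-Lipschitz on $[0,1]$. So, by \eqref{eq:id}, both expressions are at most $3\int|\Delta_hu_0||\Delta_{2h}v_0|$.

In the negative term of \eqref{eq:step} we keep only the red case. The right-hand side of \eqref{eq:step} is then at most
$$
\EE\int\Big(3|\Delta_hu_0||\Delta_{2h}v_0|-\frac14B_hu_0\,(\Delta_{2h}v_0)^2\Big)\le9\,\EE\,\mathcal I_j(u_0),
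$$
where
$$
\mathcal I_j(w)=\int\frac{(\Delta_{h_j}w)^2}{B_{h_j}w}.
$$
The functional $\mathcal I_j$ is convex and translation-invariant, and $u_0$ is an average of translates of $D_{j-1}F$. Hence $\mathcal I_j(u_0)\le\mathcal I_j(D_{j-1}F)$.

Consider the entropy $\mathcal H(w)=\int\big(w\log(w/\epsilon)-w+\epsilon\big)\ge0$. For $|t|\le1$ we have $(1+t)\log(1+t)+(1-t)\log(1-t)\ge t^2$. This gives $\mathcal I_j(w)\le2\big(\mathcal H(w)-\mathcal H(B_{h_j}w)\big)$. Since $j$ is red with probability $\frac12$, we get
$$
\EE\,\mathcal I_j(D_{j-1}F)\le4\,\EE\big(\mathcal H(D_{j-1}F)-\mathcal H(D_jF)\big).
$$
These differences are non-negative for all $j$, and $\pi$ is injective. Summing \eqref{eq:step} over $n$ therefore yields
$$
\sum_{n>N_0}\int_{S_n}P_nF\le\Lambda_{N_0}+36\,\mathcal H(F).
$$
As $\mathcal H(F)\le\int f\log(1+f/\epsilon)$, this proves \eqref{eq:ent}.

Let $E$ be the set in \eqref{eq:exp}. It has finite measure, and we may assume that $|E|>0$. Applying \eqref{eq:ent} with $f=\chi_E$ and $\epsilon=|E|/|S|$, we find that
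$$
t|E|\le\sum_n\int_{S_n}P_n\chi_E\le42|E|\log(e+|S|/|E|).
$$
So $|S|/|E|\ge e^{t/42}-e\ge\frac12e^{t/42}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyad}]
(i) Fix $n$, and let $W^*$ be obtained from $W_n$ by halving each side different from $\TT$. Starting from $W^*$, first double each of these sides once. Then continue to double sides one at a time, passing through $W_{n-1},\dots,W_1$. The resulting sequence of shifts is doubling after the first stage. The operators $A_{W_n},\dots,A_{W_1}$ occur among the operators $P_jA_{W^*}$, $j\ge N_0$.

Apply \eqref{eq:ent} to $A_{W^*}|f|$, use Jensen's inequality, and let $n\to\infty$. We obtain
$$
\int\MW f\,dm\le2\epsilon+40\int|f|\log(e+|f|/\epsilon)\,dm .
$$
Let $f\in L\log L$. We use this inequality for $f-f'$, where $f'$ is continuous and chosen so that the last integral, with $f-f'$ in place of $f$, is arbitrarily small. This gives $\int\limsup_n|A_{W_n}f-f|\,dm\le2\epsilon$ for every $\epsilon>0$.

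(ii) We use Lemma~\ref{lem:ramsey} with $T=1$ and $\delta=\frac12$, so that $\kappa$ is an absolute constant. Condition \eqref{eq:slow} cannot hold, since the logarithms in it are multiples of $\log2>\frac12$. Hence \eqref{eq:fast} is available for all $k$ and $D$.

The assumption on $\phi$ gives $\phi((12k/\kappa)^k)=o(k)$. Choose $k_j\ge4^j$ with $\phi((12k_j/\kappa)^{k_j})\le4^{-j}k_j$. Let $f_j$ satisfy \eqref{eq:fast} with $k=k_j$, and let these functions depend on disjoint sets of coordinates. Put $f=\sup_j2^jf_j/k_j$. Then
$$
\int f\,dm\le\sum_j2^{-j},\qquad\int f\phi(f)\,dm\le\sum_j\frac{2^j}{k_j}\,4^{-j}k_j<\infty .
$$
We finish as in \cite{K}. The sets $\{\MW f_j\ge\kappa k_j/12\}$ are independent and have measure at least $\kappa^3/8$. So a.e.\ point belongs to infinitely many of them, and $\MW f=\infty$ a.e.
\end{proof}

\section{On dyadic cubes}

We now address (Q3) and prove Theorem~\ref{thm:C}, treating two settings together. Either $G=\RR^d$ and $Q_n=[-2^n,2^n]^d$, or $G=\TT^\omega$ and $Q_n$, $n\le-1$, is the symmetric translate of $U_{-n}$. In both cases $Q_n$ increases with $n$. By monotone convergence we may restrict $n$ to a finite range. We write $A_n=A_{Q_n}$.

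Doubling the sides one at a time, we get $A_{n+1}=T_nA_n$, where $T_n$ is a product of operators $B_h$. For $j>n$ put $T_{n,j}=T_n\cdots T_{j-1}$, so that $A_j=T_{n,j}A_n$. Every side which is doubled after the step $T_n$ is also doubled during that step. Thus the shifts used in $T_n,T_{n+1},\dots$ form a sequence which is doubling after those used in $T_n$. It follows that \eqref{eq:exp} applies to the family $(T_{n,j})_{j>n}$, for each $n$.

Our arguments thin out the level sets, starting from the large scales, in the spirit of Lindenstrauss \cite{L} and \cite{NT}. The first lemma shows that $L$ consecutive scales cost only $O(\log L)$ instead of $L$.

\begin{lemma}\label{lem:near}
Let $S_n$ be disjoint sets whose union $S$ has finite measure, and let $K=252$. There are sets $S_n'\subset S_n$ such that $\sum_n|S_n'|\ge\frac34|S|$ and
\begin{equation}\label{eq:near}
\sum_{n=a}^bA_n\chi_{S_n'}\le1+K\log(b-a+2)\qquad\text{for all }a\le b .
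\end{equation}
\end{lemma}

\begin{proof}
For $n<b$ let
$$
E_{n,b}=\Big\{\sum_{n<j\le b}T_{n,j}\chi_{S_j}>K\log(b-n+2)\Big\},\qquad S_n'=S_n\setminus\bigcup_{b>n}E_{n,b}.
$$
By \eqref{eq:exp}, we have $|E_{n,b}|\le2(b-n+2)^{-6}\sum_{n<j\le b}|S_j|$. Hence
$$
\sum_{n<b}|E_{n,b}|\le2|S|\sum_{i\ge1}i(i+2)^{-6}\le\frac14|S| .
$$
Fix $b$ and put $\Phi_n=\chi_{S_n'}+\sum_{n<j\le b}T_{n,j}\chi_{S_j'}$. We claim that $\Phi_n\le1+K\log(b-n+2)$ for all $n\le b$. This is clear for $n=b$. For $n<b$ it holds on $S_n'$ by the definition of that set. Outside $S_n'$ we have $\Phi_n=T_n\Phi_{n+1}$, so there it follows by downward induction. The left-hand side of \eqref{eq:near} equals $A_a\Phi_a$.
\end{proof}

The second lemma handles distant scales. It is a version of the localization arguments in \cite{L, NT}, and it is valid for any finite increasing family of symmetric sets $Q_n$.

\begin{lemma}\label{lem:far}
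Let $L\ge0$. Suppose that there are sets $\widetilde Q_j$ with $|\widetilde Q_j|\le e|Q_j|$ and $Q_j+Q_n\subset\widetilde Q_j$ whenever $j>n+L$. Let $S_n$ be disjoint sets with $\sum_{n=a}^{a+L}A_n\chi_{S_n}\le K'$ for all $a$. If $f\ge0$ is integrable and $A_nf>1$ on $S_n$ for each $n$, then
$$
\sum_n|S_n|\le2(K'+2e)\|f\|_1 .
$$
\end{lemma}

\begin{proof}
Let $\Theta(x)=\sum_j|S_j\cap(x+\widetilde Q_j)|/|Q_j|$. Then $\int\Theta\le e\sum_j|S_j|$. So the sets $S_n''=S_n\cap\{\Theta\le2e\}$ carry at least half of the total measure.

We claim that $\sum_nA_n\chi_{S_n''}\le K'+2e$ everywhere. Given $y$, let $a$ be the least index for which $y+Q_a$ meets $S_a''$, say at $x$. If there is no such index, then the sum vanishes at $y$. For $j>a+L$ we have $y+Q_j\subset x+\widetilde Q_j$. Hence these indices contribute at most $\Theta(x)\le2e$, and the remaining ones contribute at most $K'$. Consequently,
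$$
\sum_n|S_n''|\le\int f\sum_nA_n\chi_{S_n''}\le(K'+2e)\|f\|_1 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We may assume that $f\ge0$ is integrable and $\lambda=1$. Split $S=\{\max_nA_nf>1\}$ into disjoint sets $S_n$ with $A_nf>1$ on $S_n$. Take $S_n'$ from Lemma~\ref{lem:near}.

For \eqref{eq:C1}, apply Lemma~\ref{lem:far} to the sets $S_n'$, with
$$
L=\lceil\log_2d\rceil,\qquad\widetilde Q_j=(1+1/d)Q_j,\qquad K'=1+K\log(L+2).
$$
This gives $|S|\le C\log\log d\,\|f\|_1$.

For \eqref{eq:C2}, put $F_n=A_n\chi_{S_n}$. If $a$ is the least index in our range, then $\sum_nF_n=A_a\big(\chi_{S_a}+\sum_{j>a}T_{a,j}\chi_{S_j}\big)$. The function in parentheses has integral $|S|$, so \eqref{eq:exp} implies $\|\sum_nF_n\|_2^2\le C|S|$. Hence
$$
\sum_n\int_{S_n}A_n\Big(\sum_{j>n}F_j\Big)=\sum_{n<j}\int F_nF_j\le C|S| .
$$
So there is an absolute constant $K''$ such that the sets
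$$
S_n''=S_n'\cap\Big\{A_n\Big(\sum_{j>n}F_j\Big)\le K''\Big\}
$$
satisfy $\sum_n|S_n''|\ge|S|/2$. Put $F=\sum_nA_n\chi_{S_n''}$. We shall prove that
\begin{equation}\label{eq:tail}
|\{F>t_L\}|\le4^{-L}|S|,\qquad\text{where }t_L=K''+4+K\log(L+1),\quad L\in\NN .
\end{equation}

Fix $L$, let $H_n=\sum_{j>n+L}F_j$, and define
$$
\sigma(y)^2=\sum_n\frac1{|Q_n|}\int_{Q_n}|H_n(y)-A_nH_n(y+z)|^2\,dz .
$$
We estimate $\sigma$ using Fourier multipliers, as in \cite{B, C}. Let $\mu_n$ be the multiplier of $A_n$. By Plancherel's theorem, the $n$th term has integral $\|(1-\mu_n^2)^{1/2}\widehat{H_n}\|_2^2$.

Let $j>n$ and $\mu_j(\xi)\ne0$. In the case of the torus, $\xi$ is then supported on the coordinates where $Q_j$ has a side different from $\TT$. So in both settings there are real numbers $s_i$ such that $\mu_j(\xi)=\prod_i{\rm sinc}(s_i)$ and $\mu_n(\xi)=\prod_i{\rm sinc}(2^{n-j}s_i)$, where ${\rm sinc}(s)=(\sin s)/s$. The elementary bounds $1-s^2/3\le{\rm sinc}^2(s)\le(1+s^2/3)^{-1}$ give
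$$
(1-\mu_n^2)\,\mu_j^2\le\frac{4^{n-j}\sum_is_i^2/3}{1+\sum_is_i^2/3}\le4^{n-j}.
$$
By Minkowski's and Young's inequalities,
$$
\|\sigma\|_2^2\le\sum_n\Big(\sum_{j>n+L}2^{n-j}|S_j|^{1/2}\Big)^2\le4^{-L}|S| .
$$
To obtain \eqref{eq:tail}, it now suffices to show that $\sigma(y)\le1$ implies $F(y)\le t_L$.

We may assume that $F(y)>1$. Let $a$ be the least index with $\sum_{n\le a}A_n\chi_{S_n''}(y)\ge1$; this sum is at most $2$. In the formula for $\sigma(y)^2$, the pairs $(n,z)$ with $n\le a$ and $y+z\in S_n''$ have total weight at least $1$. So one of them satisfies $|H_n(y)-A_nH_n(y+z)|\le1$. It follows that
$$
H_a(y)\le H_n(y)\le K''+1 .
$$
By \eqref{eq:near}, the indices $a<j\le a+L$ contribute at most $1+K\log(L+1)$ to $F(y)$. Altogether $F(y)\le t_L$, and \eqref{eq:tail} follows.

Choose an absolute $L_0\in\NN$ with $\sum_{L\ge L_0}2^{-L}t_{L+1}\le\frac14$. Let $L(y)$ be the least $L\ge L_0$ such that $f(y)\le2^L$. If $F(y)>t_{L(y)}$, then $t_L<F(y)\le t_{L+1}$ for some $L\ge L(y)$, and so $f(y)F(y)\le2^Lt_{L+1}$. By \eqref{eq:tail},
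$$
\frac{|S|}2\le\int fF\le\int f(y)\,t_{L(y)}\,dy+\frac{|S|}4 .
$$
Since $t_{L(y)}\le C\log\log(e^e+f(y))$, this proves \eqref{eq:C2} in both settings. The differentiation statement follows by approximation with continuous functions.
\end{proof}

Lemma~\ref{lem:far} also gives the last assertion of Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:sparse}
If $1\le\Gamma_n\to\infty$, then some dyadic chain with $m(W_n)\le\Gamma_nm(W_{n+1})$ for all $n$ differentiates $L^1(\TT^\omega)$.
\end{proposition}

\noindent Indeed, let $d_n\ge0$ be the largest integer with $2^{d_n^2}\le\inf_{j\ge n}\Gamma_j$. This sequence is non-decreasing and tends to infinity. Put $W_1=\TT^\omega$, and obtain $W_{n+1}$ from $W_n$ by dividing each of the first $d_n$ sides by $2^{d_n}$. The bound on the ratios holds, and
$$
m(W_n+W_{n+1})\le(1+2^{-d_n})^{d_n}m(W_n)\le e\,m(W_n).
$$
Apply Lemma~\ref{lem:far} to $W_N\subset\dots\subset W_1$ with $L=0$ and $K'=1$, and let $N\to\infty$. We see that $\MW$ is of weak type $(1,1)$, so $\WW$ differentiates $L^1(\TT^\omega)$.
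\medskip

We close with two problems which our methods do not settle. First, Theorem~\ref{thm:dyad} locates the optimal class for the centered Rubio de Francia basis only between $L\log L/\log\log L$ and $L\log L$. Second, we do not know whether the factor $\log\log d$ in \eqref{eq:C1} can be removed, or whether the centered cubes $U_n$ differentiate $L^1(\TT^\omega)$.

\end{document}
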